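\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\margin}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Preferential Equality and majority margins in a fixed electorate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many voting rules use nothing about an election except the head-to-head margins between candidates. Ding, Holliday, and Pacuit characterized these rules, for linear ballots, by two axioms. Preferential Equality says that it does not matter which voter flips a given pair of adjacent candidates, and Neutral Reversal says that two voters with reversed rankings can be added without effect. In this paper, we drop the second axiom and keep the electorate fixed. We prove that for $m$ candidates, Preferential Equality alone forces the same outcome in any two elections with the same voters and margins, provided that each contains $Cm^{3/2}$ pairs of reversed rankings, where $C$ is an absolute constant. We also prove that the order $m^{3/2}$ is optimal. Consequences include the original characterization, an optimal version of it for bounded electorates, and a characterization of head-to-head rules modulo continuity and resolvability. Finally, we characterize margin-based rules for ballots with ties without assuming Homogeneity.
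\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

Suppose the same voters rank the same candidates on two occasions, and every head-to-head contest is decided by the same margin both times. Should the two elections have the same outcome? The Borda Count and many Condorcet rules say that they should, while Plurality and Instant Runoff Voting disagree. \citet{DHP} derived the affirmative answer from two normative principles, one about treating voters equally and one about adding voters. We ask how far the first principle goes by itself.

Formally, let $\mathcal V$ be an infinite set of potential voters. A \textit{profile} $\bP$ assigns to each member of a nonempty finite set $V(\bP)\subseteq\mathcal V$ a \textit{ballot}, that is, a strict weak order on a finite set $X(\bP)$ of at least two candidates. It is \textit{linear} if every ballot is a linear order. Let $\#_\bP(x,y)$ be the number of voters ranking $x$ above $y$, and let
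\[
\margin_\bP(x,y)=\#_\bP(x,y)-\#_\bP(y,x).
\]
A \textit{voting rule} is a function $F$ on some set of profiles, with outputs of any kind. It is \textit{margin-based} if $F(\bP)$ depends only on $\margin_\bP$, and \textit{head-to-head} if $F(\bP)$ depends only on $\#_\bP$ and $|V(\bP)|$. For linear profiles, the latter amounts to depending only on $\margin_\bP$ and $|V(\bP)|$. A \textit{reversal pair} consists of a linear order $L$ and its reverse $L^{-1}$.

\begin{definition}\label{Axioms}
A voting rule satisfies \textit{Preferential Equality} if, whenever voters $i$ and $j$ both place $x$ immediately above $y$, the outcome after only $i$ flips these two candidates equals the outcome after only $j$ does. It satisfies \textit{Neutral Reversal} \citep{Saari2003} if its outcome is unaffected by adding two voters who submit a reversal pair.
\end{definition}

\begin{theorem}[{\citealt[Theorem~2.9]{DHP}}]\label{Old}
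On the domain of linear profiles, the margin-based rules are exactly the rules satisfying Preferential Equality and Neutral Reversal.
\end{theorem}

With $n$ voters and $m$ candidates, the original proof of Theorem~\ref{Old} may add on the order of $nm^2$ reversal pairs to the election. The following example shows that one cannot do entirely without such pairs.

\begin{example}\label{Frozen}
The two-voter profiles $\bP=(abcdef,\,bcaefd)$ and $\bQ=(abcefd,\,bcadef)$ have the same margins. But no two candidates are adjacent in opposite orders on the two ballots of $\bP$, so $\bP$ is never one of the two profiles compared by Preferential Equality. Thus, a rule with one outcome at $\bP$ and another outcome everywhere else satisfies the axiom.
\end{example}

Say that a profile \textit{contains $k$ reversal pairs} if there are $k$ disjoint pairs of voters, each of which submits a reversal pair.

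\begin{definition}
Let $\kappa(m)$ be the least $k\geq1$ with the following property. If $F$ is a rule on linear profiles satisfying Preferential Equality, and $\bP,\bQ$ have the same $m$ candidates, the same voters, and the same margins, and each contains $k$ reversal pairs, then $F(\bP)=F(\bQ)$.
\end{definition}

No bound on the number of voters is imposed here. Our main theorem determines $\kappa(m)$ up to a constant factor.

\begin{theorem}\label{Main}
There are absolute constants $c,C>0$ such that for all $m\geq2$,
\[
c\,m^{3/2}\leq\kappa(m)\leq C\,m^{3/2}.
\]
\end{theorem}

The upper bound assumes neither Neutral Reversal nor anonymity nor Homogeneity (invariance under replicating the electorate), and Theorem~\ref{Old} follows from it at once (Corollary~\ref{Blocks}). The reversal pairs need not even be present: it suffices that every ordered pair of candidates occupy the top two places on $2\kappa(m)$ ballots (Corollary~\ref{TopTwo}). So in large and diverse electorates, equal treatment of voters already forces the outcome to be determined by the margins. The lower bound survives a drastic strengthening of the axiom, namely to invariance under every margin-preserving change of up to $2^{cm^2}$ ballots (Theorem~\ref{Lower}).

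Theorem~\ref{Main} also bears on a question left open by \citet[\S~5]{DHP}: can head-to-head rules be characterized by Preferential Equality and independent axioms? We show that among anonymous, continuous, and weakly resolvable rules, Preferential Equality is exactly the required condition (Theorem~\ref{H2H}). By a separate argument, we characterize margin-based rules for ballots with ties, where the earlier characterizations were confined to homogeneous or head-to-head rules (Theorem~\ref{Ties}).

Our problem can be phrased in the language of Markov bases \citep{DS1998}. The linear profiles of given size and margins form a fiber of the inversion model of \citet{SW2012}, who found that with six candidates, moves involving two ballots do not connect all fibers. Connectivity by a small set of moves under positivity conditions has been studied by algebraic methods \citep{DES1998,KRS2014}. The mere finiteness of $\kappa(m)$ can be extracted from the proof of Theorem~\ref{Old} and the existence of finite Markov bases, but we know of no earlier polynomial upper bound or unbounded lower bound. Sources for the tools we use are given where they are needed.

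Section~\ref{UpperSec} proves the upper bound and Section~\ref{LowerSec} the lower bound. Section~\ref{VarSec} draws the consequences for variable electorates, Section~\ref{TieSec} treats ballots with ties, and Section~\ref{Conclusion} lists some remaining questions. Table~\ref{Summary} gives an overview. Profiles are linear until Section~\ref{TieSec}. All constants implicit in $O(\cdot)$ are absolute, and $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise.

\begin{table}[h]
\centering\small
\begin{tabular}{lp{1.55in}p{1.6in}p{1.2in}}
\textbf{result}&\textbf{setting}&\textbf{axioms}&\textbf{outcome fixed by}\\\hline
Theorem~\ref{Main}&fixed voters, $\Theta(m^{3/2})$ reversal pairs&Preferential Equality&margins\\\hline
Corollary~\ref{Bounded}&room for $\Theta(m^{3/2})$ more voters&Preferential Equality\newline Neutral Reversal&margins\\\hline
Theorem~\ref{H2H}&anonymous, continuous, weakly resolvable rules&Preferential Equality&margins and number of voters\\\hline
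Theorem~\ref{Ties}&ties at the bottom, or arbitrary ties&Tiebreaking Compensation\newline Tiebreaking Additivity\newline Neutral Indifference&margins
\end{tabular}
\caption{Overview of results. In the first two rows, the order $m^{3/2}$ is optimal.}\label{Summary}
\end{table}

\section{Characterization for a fixed electorate}\label{UpperSec}

In this section, we fix a set $X$ of $m$ candidates and prove that $\kappa(m)=O(m^{3/2})$. We will change $\bP$ into $\bQ$ one ballot at a time, using the reversal pairs to store the resulting difference in margins.

\subsection{Trades}

A \textit{trade} consists of one voter flipping adjacent candidates from $xy$ to $yx$ while another flips adjacent candidates from $yx$ to $xy$. The pairs of profiles compared by Preferential Equality are exactly those that differ by a trade. So the axiom says that $F$ is invariant under trades, a condition that \citet[Lemma~2.3]{DHP} call Preferential Compensation.

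\begin{lemma}\label{OnePair}
Two voters with a reversal pair can reach any other reversal pair by trading with each other. In a profile containing a reversal pair, the ballots can be permuted arbitrarily among the voters by trades.
\end{lemma}

\begin{proof}
Any adjacent flip in $L$ forms a trade with the opposite flip in $L^{-1}$, which proves the first claim. For the second, let voters $i,j,l$ hold $A,A^{-1},L$. Change the ballots of $i,j$ to $L,L^{-1}$, and then those of $l,j$ to $A,A^{-1}$. This exchanges $A$ with $L$. By the first claim, $A$ can also be exchanged with $A^{-1}$. Exchanges of one fixed ballot with the others generate all permutations.
\end{proof}

Consequently, we may treat profiles as multisets of ballots. We write $\bP+\bQ$ for their union, $|\bP|$ for the number of ballots, $\bR$ for a reversal pair, $k\bP$ for $k$ copies of $\bP$, and $\bP\sim\bQ$ if trades lead from $\bP$ to $\bQ$. Clearly $\bP\sim\bQ$ implies $\bP+\bS\sim\bQ+\bS$. Our first bound depends on the number of voters but not on the number of candidates.

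\begin{lemma}\label{Exchange}
If $|\bP|=|\bQ|=n$ and $\margin_\bP=\margin_\bQ$, then $\bP+2n\bR\sim\bQ+2n\bR$.
\end{lemma}

\begin{proof}
Let $\bZ$ consist of the ballots of $\bP$ and the reverses of the ballots of $\bQ$, so all margins of $\bZ$ are zero. It suffices to prove $\bZ+n\bR\sim2n\bR$, since then $\bP+2n\bR\sim\bQ+\bZ+n\bR\sim\bQ+2n\bR$.

Split the voters of $\bZ$ into groups $I$ and $J$ of size $n$, and give each voter in $I$ one of the $n$ reversal pairs as a \textit{helper}. Let $X=\{x_1,\dots,x_m\}$. At the start of stage $t$, the ballots in $I$ will begin with $x_1\cdots x_{t-1}$, those in $J$ will end with $x_{t-1}\cdots x_1$, and every helper will be a reversal pair. After stage $m$, only reversal pairs remain.

In stage $t$, let $x=x_t$ and $Y=\{x_{t+1},\dots,x_m\}$. Say that a helper \textit{stores} the candidates in a list $U$ if its ballots are
\[
UxW\quad\text{and}\quad W^{-1}U^{-1}x
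\]
for some list $W$. By Lemma~\ref{OnePair}, we can start with $U$ empty. By internal trades, a helper can reorder $U$ and $W$ freely. Hence it can add any $y\in W$ to its store by flipping $xy$ to $yx$ on its first ballot, and it can release any stored $y$ by the opposite flip.

Each voter in $I$ now moves $x$ up past all members of $Y$ above it, trading with that voter's helper, which stores the candidates passed. Then each voter in $J$ moves $x$ down past all members $y$ of $Y$ below it, each time trading with a helper that stores $y$. At the start of the stage, $I\cup J$ had zero margins. So the number of voters in $I$ with $y$ above $x$ equaled the number in $J$ with $y$ below $x$. Thus, all the required trades are available, and afterward every store is empty.
\end{proof}

\subsection{Balancing margins}

We use the following theorem of \citet{Spencer1985}. There is a constant $K$ such that for $1\leq N\leq D$ and $v_1,\dots,v_N\in[-1,1]^D$, some signs $\epsilon_i\in\{\pm1\}$ satisfy
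\begin{equation}\label{Spencer}
\Big\|\sum_i\epsilon_iv_i\Big\|_\infty\leq K\sqrt{N\ln(2D/N)}\leq K\sqrt D.
\end{equation}
It has two standard consequences, the first by the argument of \citet{LSV1986}.

\begin{lemma}\label{Round}
Let $v_1,\dots,v_N\in[-1,1]^d$ and $D\geq\max(N,d)$.
\begin{enumerate}
\item\label{Round1} For every $\lambda\in[0,1]^N$, there is a set $S$ with $\|\sum_{i\in S}v_i-\sum_i\lambda_iv_i\|_\infty=O(\sqrt D)$.
\item\label{Round2} The vectors can be ordered so that every partial sum is within $O(\sqrt D)$, in the maximum norm, of the segment from $0$ to $\sum_iv_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Padding with zeros, assume $N=d=D$ is a power of two. For part~\ref{Round1}, by continuity we may assume that the $\lambda_i$ have finite binary expansions. If the last place in use is $2^{-t}$, apply (\ref{Spencer}) to the indices with a $1$ in that place, and add $\epsilon_i2^{-t}$ to these $\lambda_i$. This clears the place with error at most $2^{-t}K\sqrt D$. Now repeat.

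For part~\ref{Round2}, consider $2^{j+1}$ of the vectors, with sum $w$. Pair them up and apply (\ref{Spencer}) to the half-differences of the pairs. This splits them into equal halves with sums $w/2\pm e$, where $\|e\|_\infty\leq\delta_j:=K\sqrt{2^j\ln(2D/2^j)}$. The broken line from $0$ through $w/2+e$ to $w$ stays within $\delta_j$ of the segment from $0$ to $w$. Ordering each half recursively gives total error at most $\sum_{2^j<D}\delta_j=O(\sqrt D)$.
\end{proof}

It is a familiar idea to keep a sequence of changes balanced by the Steinitz lemma (see, e.g., \citealt{EW2020,MS2026}). In its classical form, that lemma gives partial sums of size $O(d)$ in dimension $d$. We can obtain $O(\sqrt d)$ because we are allowed to undo changes.

\begin{lemma}\label{Path}
If $v_1,\dots,v_n\in[-1,1]^d$ sum to zero, then there are sets $\varnothing=S_0,S_1,\dots,S_T=\{1,\dots,n\}$, consecutive ones differing in one element, such that $\|\sum_{i\in S_t}v_i\|_\infty=O(\sqrt d)$ for all $t$.
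\end{lemma}

\begin{proof}
The all-zero and all-one vectors are vertices of the polytope $\{\lambda\in[0,1]^n\mid\sum_i\lambda_iv_i=0\}$. Join them by a path of edges. The midpoint of an edge has at most $d+1$ fractional coordinates, as otherwise it would be the center of a two-dimensional disk in the polytope. Every other coordinate is constantly $0$ or constantly $1$ along the edge.

Round the fractional coordinates of each vertex on the path by Lemma~\ref{Round}.\ref{Round1}. We obtain sets whose sums have norm $O(\sqrt d)$, with consecutive sets differing in at most $d+1$ elements. Change these elements one at a time, in the order that Lemma~\ref{Round}.\ref{Round2} gives for the corresponding vectors $\pm v_i$. Each intermediate sum is within $O(\sqrt d)$ of a segment whose endpoints have norm $O(\sqrt d)$.
\end{proof}

\subsection{Storing margins}

For $d=\binom m2$, Lemma~\ref{Path} leaves margins of size $O(m)$ to be stored. The construction of \citet{McGarvey1953} and \citet{Debord1987} would use $O(m^3)$ voters for this. We economize by handling many pairs of candidates at once (cf.~\citealt{EM1964,Alon2002}).

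\begin{lemma}\label{Store}
Every antisymmetric $m\times m$ matrix with even entries of absolute value at most $s$ is the margin matrix of an even number $O(s\sqrt m+m^{3/2})$ of ballots.
\end{lemma}

\begin{proof}
Given $A,B\subseteq X$, let $L_1,L_2,L_3,W$ list $A\setminus B$, $A\cap B$, $B\setminus A$, and the remaining candidates. The two ballots $L_1L_2L_3W$ and $W^{-1}L_1^{-1}L_2^{-1}L_3^{-1}$ have margin matrix $2(1_A1_B^\top-1_B1_A^\top)$. Write the given matrix as $2(U-U^\top)$, with $U$ integral and strictly upper triangular. It suffices to express $U$ as a sum of $O(s\sqrt m+m^{3/2})$ \textit{rectangles} $\pm1_A1_B^\top$.

We first recall a fact of the type proved by \citet{Kashin1977} and \citet{Schechtman1981}: there are $\tau_1,\dots,\tau_{64m}\in\{\pm1\}^m$ with
\begin{equation}\label{Kashin}
\sum_h|\langle w,\tau_h\rangle|\geq m\|w\|_2\quad\text{for all }w\in\mathbb R^m.
\end{equation}
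Indeed, choose the $\tau_h$ independently and uniformly. For a unit vector $w$, the variable $\langle w,\tau_h\rangle$ has second moment $1$ and fourth moment at most $3$, so $\EE|\langle w,\tau_h\rangle|\geq1/\sqrt3$. The symmetrization and contraction inequalities \citep[Lemma~6.3, Theorem~4.12]{LT1991} give
\[
\EE\sup_{\|w\|_2=1}\Big|\sum_h\big(|\langle w,\tau_h\rangle|-\EE|\langle w,\tau_h\rangle|\big)\Big|\leq4\,\EE\Big\|\sum_h\tau_h\Big\|_2\leq32m.
\]
Since $64/\sqrt3-32>1$, some choice satisfies (\ref{Kashin}).

The left side of (\ref{Kashin}) is the support function of $\{\sum_hc_h\tau_h\mid |c_h|\leq1\}$, so this convex set contains the Euclidean ball of radius $m$. Hence each row of $U$ is a combination of the $\tau_h$ with coefficients of size at most $s/\sqrt m$. Rounding their fractional parts by Lemma~\ref{Round}.\ref{Round1}, we get
\[
U=\sum_h a_h\tau_h^\top+E,
\]
where the $a_h$ are integer vectors with entries of size at most $s/\sqrt m+1$, and $E$ is an integer matrix with entries of size $O(\sqrt m)$. An integer vector with entries of size at most $t$ is a signed sum of at most $2t$ indicator vectors. So each $a_h\tau_h^\top$ takes $O(s/\sqrt m+1)$ rectangles, and each row of $E$ takes $O(\sqrt m)$.
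\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Main}]
Let $\bP$ and $\bQ$ have equal margins and ballots $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$. By Lemma~\ref{OnePair}, it suffices to show that $\bP+k\bR\sim\bQ+k\bR$ for some $k=O(m^{3/2})$ depending only on $m$.

The matrices $v_i=(\margin_{P_i}-\margin_{Q_i})/2$ have entries in $\{0,\pm1\}$ and sum to zero. Take $S_0,\dots,S_T$ from Lemma~\ref{Path}, with $d=m^2$. Let $\mathbf H_t$ consist of the $Q_i$ for $i\in S_t$ and the $P_i$ for $i\notin S_t$. By Lemma~\ref{Store}, padding with reversal pairs, there is a number $b=O(m^{3/2})$ such that for every $t$, some profile $\mathbf B_t$ of exactly $2b$ ballots has margin matrix $2\sum_{i\in S_t}v_i$. We may take $\mathbf B_0=\mathbf B_T=b\bR$.

All profiles $\mathbf H_t+\mathbf B_t$ have the same size and margins, and consecutive ones differ in at most $2b+1$ ballots. Applying Lemma~\ref{Exchange} to those ballots yields
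\[
\mathbf H_t+\mathbf B_t+(4b+2)\bR\;\sim\;\mathbf H_{t+1}+\mathbf B_{t+1}+(4b+2)\bR.
\]
Hence $\bP+(5b+2)\bR\sim\bQ+(5b+2)\bR$.
\end{proof}

\begin{corollary}\label{TopTwo}
Let $F$ satisfy Preferential Equality, and let $\bP,\bQ$ have the same voters and margins. Suppose that in each profile, every ordered pair of distinct candidates occupies the top two places on at least $2\kappa(m)$ ballots. Then $F(\bP)=F(\bQ)$.
\end{corollary}

\begin{proof}
In each profile, reserve $\kappa(m)$ ballots beginning with each ordered pair, and form $\kappa(m)$ pairs from the other ballots. Turn one member of each pair into the reverse of the other by adjacent flips, flipping no two candidates twice. Each flip of $xy$ can be traded against an unused reserved ballot beginning with $yx$. Both profiles now contain $\kappa(m)$ reversal pairs.
\end{proof}

\section{Optimality of the characterization}\label{LowerSec}

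In this section, we prove the following strong form of the lower bound.

\begin{theorem}\label{Lower}
There is $c>0$ such that for every sufficiently large $m$, there are profiles $\bP,\bQ$ on $m$ candidates, of equal size and margins, with the following property. If $k\leq cm^{3/2}$, then $\bP+k\bR$ cannot be turned into $\bQ+k\bR$ by steps that preserve size and margins and replace at most $2^{cm^2}$ ballots each.
\end{theorem}

The lower bound in Theorem~\ref{Main} follows, after decreasing $c$ to cover small $m$. Just take a rule with one outcome on the profiles that are reachable from $\bP+k\bR$ by trades and another outcome elsewhere.

The proof builds a binary counter with about $m^2$ digits into the election. Passing from $\bP$ to $\bQ$ forces the counter to run through many values. We show that with few reversal pairs, the margins permit too few values.

\subsection{A counter}

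Let $q=2^r$ and $p=q^2$. Let $\FF$ be the field with $p^2$ elements and $g$ a generator of its multiplicative group. Put $N=p^2-1$ and $M=2^N-1$. A \textit{state} is a triple $w=(w_1,w_2,w_3)\in\FF^3$ belonging to one of the $\FF_2$-subspaces
\[
W_1=\{(z,z,0)\},\quad W_2=\{(z,0,z)\},\quad W_3=\{(gz,z,z)\},\quad W_4=\{(0,0,0),(1,0,0)\},
\]
where $z$ ranges over $\FF$. For a multiset of states, let $\nu_e(z)$ be the number of members with $w_e=z$, for $e=1,2,3$. Let $\tau$ be the number of members equal to $(1,0,0)$.

\begin{lemma}\label{Counter}
The functions $\nu_1,\nu_2,\nu_3$ determine $\tau$ modulo $M$. Moreover, there are multisets of states $\mathcal P,\mathcal Q$ with the same $\nu_1,\nu_2,\nu_3$ such that $\tau(\mathcal P)=M$ and $\tau(\mathcal Q)=0$.
\end{lemma}

\begin{proof}
Define $\phi:\FF\to\mathbb Z/M\mathbb Z$ by $\phi(0)=0$ and $\phi(g^j)=2^j$. Then $\phi(w_1)-\phi(w_2)-\phi(w_3)$ is $1$ at $(1,0,0)$ and $0$ at every other state. Summing over the multiset proves the first claim.

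For $0\leq j<N$, put $2^{N-1-j}$ copies of $(g^{j+1},g^j,g^j)$ in $\mathcal P$, and put that many copies of both $(g^j,g^j,0)$ and $(g^j,0,g^j)$ in $\mathcal Q$. Add $M$ copies of $(1,0,0)$ to $\mathcal P$. Both multisets have $2M$ members, and in both we have $\nu_1(g^j)=2^{N-j}$ and $\nu_2(g^j)=\nu_3(g^j)=2^{N-1-j}$.
\end{proof}

\subsection{From states to bits}

Identify $\FF$ additively with $(\FF_2^r)^4$. A triple $w$ then consists of twelve blocks $w^{(1)},\dots,w^{(12)}\in\FF_2^r$. Write $w_e=(a_e,b_e)$, where $a_e=(w^{(4e-3)},w^{(4e-2)})$ and $b_e=(w^{(4e-1)},w^{(4e)})$. For a state $w$ and $s\in\FF_2^3$, the corresponding \textit{codeword of $w$} consists of the $6p$ \textit{public bits}
\[
x_{e,\alpha}=s_e+\langle\alpha,a_e\rangle,\qquad y_{e,\alpha}=s_e+\langle\alpha,b_e\rangle\qquad(e=1,2,3;\ \alpha\in\FF_2^{2r}).
\]
A codeword determines $w$ and $s$. We now add bits so that codewords can be checked using two bits at a time, although no two bits reveal more than one component of the state. The checking is based on linearity testing \citep{BLR1993}, and the hiding is based on secret sharing, in the manner of \citet{ISW2003}.

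\begin{lemma}\label{Code}
The public bits can be extended to a list of $n=O(p)$ bits for which the following exist. First, there are $O(p)$ real polynomials, called \textit{penalties}, each of degree at most two, nonnegative on $\{0,1\}^n$, and with coefficients of total absolute value $O(1)$. Second, there are nonempty sets $Z(w)\subseteq\{0,1\}^n$ of equal size, one for each state $w$. They satisfy:
\begin{enumerate}
\item\label{Code1} the public part of any $z\in\{0,1\}^n$ is within Hamming distance $O(\sum_ff(z))$ of a codeword, where $f$ ranges over the penalties;
\item\label{Code2} if $z\in Z(w)$, then all penalties vanish at $z$, and its public part is a codeword of $w$;
\item\label{Code3} for any two bits, there is an $e$ such that their joint distribution, for $z$ uniform in $Z(w)$, depends only on $w_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: local equations.} For $t=1,\dots,4$, the space $W_t^\perp$ has dimension at most $12r$, so it is spanned by the images of twelve linear maps defined on $\FF_2^r$. Let $\Lambda_t$ list their $12q$ values, with repetitions. If $w\notin W_t$, then at least $q/2$ entries $\lambda$ of $\Lambda_t$ have $\langle\lambda,w\rangle=1$.

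Introduce the following \textit{private bits}: $s_1,s_2,s_3$; two bits naming an index $t^*\in\{1,\dots,4\}$; and the values of twelve functions $h_i:\FF_2^r\to\FF_2$. Impose these $O(p)$ equations over $\FF_2$, where $\mu,\mu'$ range over $\FF_2^r$:
\begin{itemize}
\item[(a)] $h_i(\mu)+h_i(\mu')=h_i(\mu+\mu')$;
\item[(b)] $x_{e,(\mu,\mu')}=s_e+h_{4e-3}(\mu)+h_{4e-2}(\mu')$ and $y_{e,(\mu,\mu')}=s_e+h_{4e-1}(\mu)+h_{4e}(\mu')$;
\item[(c)] $[t^*=t]\cdot\sum_{i=1}^{12}\big(h_i(\lambda^{(i)}+\mu)+h_i(\mu)\big)=0$ for each $t$ and each entry $\lambda$ of $\Lambda_t$.
\end{itemize}
A codeword of $w$ extends to a solution by taking $h_i=\langle\cdot,w^{(i)}\rangle$ and the least $t^*$ with $w\in W_{t^*}$.

Conversely, suppose an assignment violates $d$ equations. By \citet{BCHKS1996}, a function $\FF_2^r\to\FF_2$ that violates (a) for a fraction $\varepsilon$ of the pairs $\mu,\mu'$ differs from some linear function on at most a fraction $\varepsilon$ of the points. So there is $w\in\FF^3$ such that each $h_i$ differs from $\langle\cdot,w^{(i)}\rangle$ in at most $d/q$ points. If $w\in W_{t^*}$, then by (b) the public bits differ from a codeword of $w$ in at most $d+12q(d/q)=13d$ places. If $w\notin W_{t^*}$, then at least $(q/2)(q-24d/q)$ of the equations (c) fail. Hence $d\geq p/26$, and every codeword is within distance $6p\leq156d$.

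\textit{Step 2: hiding.} The equations have degree at most three, and public bits occur only in monomials of degree one. Replace each private bit by the sum of seven new bits, its \textit{shares}, and expand without canceling. Each equation becomes $\theta_1+\dots+\theta_\ell=0$, where $3\leq\ell=O(1)$ and each $\theta_j$ is a public bit or a product of at most three shares. For each equation, introduce an $\ell\times3$ array of new bits, with the \textit{constraints} that row $j$ sum to $\theta_j$ and that every column sum to zero. These constraints imply the equation, and if the equation holds, they have exactly $4^{\ell-1}$ solutions. The \textit{scope} of a constraint is the set of $O(1)$ bits it mentions.

For each constraint and each assignment $a$ to its scope that satisfies it, introduce one more bit $\iota_a$. The penalty of the constraint is
\[
\Big(\sum_a\iota_a-1\Big)^2+\sum_a\iota_a\,d_a,
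\]
where the affine function $d_a$ is the Hamming distance from $a$ to the bits in the scope. The $n$ bits of the lemma are the public bits, the shares, the array bits, and the $\iota_a$. A violated constraint has penalty at least $1$, so part~\ref{Code1} follows from Step~1.

Generate a member of $Z(w)$ as follows. Choose $s$ uniformly, and take the solution from Step~1. Choose the shares uniformly subject to their sums, then choose each array uniformly subject to its constraints, and finally let $\iota_a$ indicate whether the scope has value $a$. This yields the uniform distribution on a set whose size is independent of $w$, and part~\ref{Code2} holds.

For part~\ref{Code3}, every bit is a function of one scope, so consider two scopes, and at first fix $s$. The two scopes contain at most six shares, which are independent and uniform. Given all shares, the array bits in the two scopes are uniform among the fillings satisfying those two constraints. Indeed, every such filling extends to a solution, because each array has a row and a column other than the chosen ones, with which all remaining sums can be corrected; and a projection of the uniform distribution on an affine space is uniform on its image. Thus, the distribution on the two scopes depends only on the at most two public bits they contain. Now let $s$ be random. Public bits with the same index $e$ have a joint distribution depending only on $w_e$, while two with different indices are independent and uniform.
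\end{proof}

\subsection{From bits to ballots}

Products of bits can be represented by pairwise comparisons, as \citet{Maksimenko2017} showed by embedding Boolean quadric polytopes in linear ordering polytopes. We need a representation whose errors we can control.

Number the bits $1,\dots,n$ so that all $x_{e,\alpha}$ precede all $y_{e,\alpha}$. Take candidates $c_1,\dots,c_n$ and further candidates $o_0,\dots,o_{2n}$, called \textit{markers}. A candidate is in \textit{slot} $u$ of a ballot if it is below $o_{u-1}$ and above $o_u$. For $z\in\{0,1\}^n$, the ballot $L(z)$ ranks the markers in the order $o_0\cdots o_{2n}$, and it puts $c_i$ in slot $i$ if $z_i=1$ and in slot $n+i$ if $z_i=0$. Thus, in $L(z)$,
\begin{equation}\label{Product}
[c_j\text{ above }c_i]=z_j(1-z_i)\qquad(i<j).
\end{equation}
Given a large $m$, choose the greatest $r$ for which $3n+1\leq m$, so $p=\Theta(m)$. Any remaining candidates go at the bottom of $L(z)$ in a fixed order.

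Obtain $\bP$ and $\bQ$ from $\mathcal P$ and $\mathcal Q$ by replacing each occurrence of a state $w$ with the ballots $L(z)$ for $z\in Z(w)$. Each comparison in $L(z)$ depends on at most two bits. So by Lemmas~\ref{Counter} and~\ref{Code}.\ref{Code3}, $\bP$ and $\bQ$ have the same size and margins.

Fix $k$, and let $\mathcal F$ be the set of all profiles with the size and margins of $\bP+k\bR$. For $\bS\in\mathcal F$ and distinct candidates $x,y$, we have
\begin{equation}\label{Slack}
|\bS|=|\bP|+2k\quad\text{and}\quad\#_\bS(x,y)=\#_\bP(x,y)+k.
\end{equation}
In particular, each pair of markers is \textit{inverted}, i.e., ranked against the order of their indices, on exactly $k$ ballots of $\bS$.

An arbitrary ballot has a \textit{string} $z$, given by $z_i=[c_i\text{ above }o_i]$. Its \textit{codeword} is one nearest to the public part of $z$, with ties broken in a fixed way, and its \textit{state} is the state of that codeword. This defines $\nu_e$ and $\tau$ for every profile. By Lemma~\ref{Code}.\ref{Code2},
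\begin{equation}\label{Gap}
\tau(\bP+k\bR)-\tau(\bQ+k\bR)\geq M.
\end{equation}
Call $c_i$ \textit{misplaced} on a ballot with string $z$ if it is not in the slot that it has in $L(z)$. A candidate representing a public bit is \textit{bad} if it is misplaced or its bit disagrees with the ballot's codeword.

\begin{lemma}\label{Bad}
For $\bS\in\mathcal F$, the number of bad candidates, summed over all ballots, is $O(kp)$.
\end{lemma}

\begin{proof}
If $c_i$ is misplaced, then it is above $o_{i-1}$, or below $o_{n+i}$, or both below $o_i$ and above $o_{n+i-1}$. By (\ref{Slack}), each of the first two events occurs $k$ times. The function
\[
[o_i\text{ above }c_i]+[c_i\text{ above }o_{n+i-1}]+[o_{n+i-1}\text{ above }o_i]-1
\]
is nonnegative on all ballots, zero on those of $\bP$, and one in the third event. By (\ref{Slack}), its sum over $\bS$ is $k$. So $c_i$ is misplaced at most $3k$ times.

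Equation (\ref{Product}) holds on a ballot if neither $c_i$ nor $c_j$ is misplaced and no pair $o_u,o_{u'-1}$ is inverted, where $u<u'$ range over the four possible pairs of slots of these two candidates. So it fails on at most $10k$ ballots of $\bS$. By (\ref{Slack}), the sum of each monomial $1$, $z_i$, $z_iz_j$ over $\bS$ is therefore within $O(k)$ of its sum over $\bP$. Hence each penalty sums to $O(k)$ over $\bS$, and Lemma~\ref{Code}.\ref{Code1} completes the proof.
\end{proof}

\subsection{Counting errors}

Fix $e$, and let $X_e$ and $Y_e$ be the sets of candidates representing the bits $x_{e,\alpha}$ and $y_{e,\alpha}$. Given a ballot and $c\in X_e\cup Y_e$, let $u(c)$ be the slot that the ballot's codeword prescribes for $c$. Define $p\times p$ matrices, indexed by $X_e\times Y_e$, by
\[
A(x,y)=[x\text{ above }y]\quad\text{and}\quad A_0(x,y)=[u(x)<u(y)].
\]
The \textit{error matrix} $E(\bS)$ is the sum of $A-A_0$ over the ballots of $\bS$. A bound on its entries would be too weak for our purposes, so we decompose it into simple pieces.

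\begin{definition}
There are two kinds of \textit{atoms}. Each atom $a$ has a weight $\omega_a$ and a number $\sigma_a\geq\|a\|_2^2$, where $\|\cdot\|_2$ is the Frobenius norm.
\begin{enumerate}
\item A \textit{rectangle} is $\pm1_I1_J^\top$ for nonempty $I\subseteq X_e$ and $J\subseteq Y_e$. Where $t=|I|+|J|$, it has $\omega_a=t^{4/3}$ and $\sigma_a=t^2$.
\item Let $J=\{jD+1,\dots,(j+1)D\}\subseteq\{1,\dots,2n\}$ be a dyadic interval, so $D$ is a power of two, and let $u$ come from some codeword. A \textit{strip} is a matrix that equals $\pm[u(y)\in J]$ along one row and is zero elsewhere, or equals $\pm[u(x)\in J]$ along one column and is zero elsewhere. It has $\omega_a=D^{1/3}$ and $\sigma_a=D$.
\end{enumerate}
A matrix arising with different parameters counts as several atoms. The \textit{cost} of a matrix is the least total weight of a list of atoms, with repetitions allowed, that sums to it.
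\end{definition}

The restriction of $u$ to $Y_e$ depends only on $(s_e,b_e)$, so it has $2p$ possibilities, and likewise for $X_e$. Hence there are $O(p^3/D)$ strips with a given $D$.

\begin{lemma}\label{Cost}
For $\bS\in\mathcal F$, the cost of $E(\bS)$ is $O(kp^{4/3})$.
\end{lemma}

\begin{proof}
\textit{Step 1: radii.} On a given ballot, let $D_u$ be the greatest integer $D\geq0$ such that $o_u$ is inverted with at least $D/2$ markers $o_v$ having $|u-v|\leq D$. Then
\[
D_u^{1/3}\leq2\sum_{v:\ o_u,o_v\text{ inverted}}|u-v|^{-2/3}.
\]
Each pair of markers is inverted $k$ times, so the sum of $D_u^{1/3}$ over all $u$ and all ballots is $O(kp^{4/3})$. Also, if $o_u,o_v$ are inverted, then every marker with an index between $u$ and $v$ is inverted with one of them, whence $|u-v|\leq\max(D_u,D_v)$.

For $c\in X_e\cup Y_e$, define a radius $\rho_c$. If $c$ is bad, let $\rho_c$ be the least power of two that is at least $2n$. Otherwise put $D=\max(D_{u(c)-1},D_{u(c)})$, and let $\rho_c$ be $0$ if $D=0$ and the least power of two exceeding $2D$ if $D>0$. By the preceding estimate and Lemma~\ref{Bad}, the sum of $\rho_c^{1/3}$ over all $c$ and all ballots is $O(kp^{4/3})$. So it suffices to prove for a single ballot that
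\begin{equation}\label{Single}
\operatorname{cost}(A-A_0)=O\Big(\sum_c\rho_c^{1/3}\Big).
\end{equation}

\textit{Step 2: positions.} We claim that
\begin{equation}\label{Overlap}
u(c)-\rho_c<u(c')+\rho_{c'}\quad\text{whenever $c$ is above $c'$.}
\end{equation}
This is clear if $u(c)<u(c')$ or if either candidate is bad. Otherwise $o_{u(c)-1},c,c',o_{u(c')}$ appear in this order, so the two markers are distinct and inverted. Then $1\leq u(c)-1-u(c')\leq\max(D_{u(c)-1},D_{u(c')})$, which gives $u(c)-u(c')<\max(\rho_c,\rho_{c'})$.

Let $l(c)$ be the maximum of $u-\rho$ over $c$ and the members of $X_e\cup Y_e$ above it. Let $h(c)$ be the minimum of $u+\rho$ over $c$ and the members below it. Both are nondecreasing down the ballot. By (\ref{Overlap}), $l(c)\leq h(c)$, and $l(c)<h(c')$ when $c$ is above $c'$. Choose $\theta_c\in(0,1)$ strictly increasing down the ballot, and set $\pi(c)=(1-\theta_c)l(c)+\theta_ch(c)$. Then $|\pi(c)-u(c)|\leq\rho_c$, and for $c$ above $c'$,
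\[
\pi(c')-\pi(c)\geq(\theta_{c'}-\theta_c)\big(h(c')-l(c)\big)>0.
\]
Hence $A(x,y)=[\pi(x)<\pi(y)]$. Put $A_1(x,y)=[\pi(x)<u(y)]$ and $A_2(x,y)=[u(x)<\pi(y)]$, so that
\[
A-A_0=(A_1-A_0)+(A_2-A_0)+\Delta,\quad\text{where }\Delta=A-A_1-A_2+A_0.
\]
Up to sign, row $x$ of $A_1-A_0$ indicates that $u(y)$ lies in an interval of at most $\rho_x$ slots. That interval is a disjoint union of dyadic intervals, at most two of each length. So the row has cost $O(\rho_x^{1/3})$. The columns of $A_2-A_0$ are handled in the same way.

\textit{Step 3: the remainder.} A matrix that has the form $[f(x)<f'(y)]$ on a block with $t$ rows and columns in total, and is zero elsewhere, has cost $O(t^{4/3})$. To see this, sort the rows and columns into one list by value, with columns first in case of ties. Remove the rectangle formed by the rows in the first half and the columns in the second half, and recurse within each half. The total weight is at most $\sum_{j\geq0}2^j(2t/2^j)^{4/3}$. Consequently, the restriction of $\Delta$ to any such block has cost $O(t^{4/3})$.

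Now $\Delta(x,y)=0$ if $\rho_y=0$ or if both $u(x)$ and $\pi(x)$ are farther than $\rho_y$ from $u(y)$, since then $A=A_1$ and $A_2=A_0$ at $(x,y)$. Fix a power of two $D$, and consider the entries with $\rho_y=D\leq\rho_x$. Partition the positive integers into intervals $J$ of length $D$. The nonzero entries under consideration lie in the disjoint blocks $X_J\times Y_J$, where
\begin{align*}
Y_J&=\{y\mid\rho_y=D,\ u(y)\in J\},\\
X_J&=\{x\mid\rho_x\geq D,\text{ and }u(x)\text{ or }\pi(x)\text{ is within distance }D\text{ of }J\}.
\end{align*}
Here $|Y_J|\leq D$, and each $x$ belongs to $O(1)$ of the sets $X_J$. Cut $X_J$ into pieces of size $D$ and at most one smaller piece. Each resulting block has $t\leq2D$, and these values of $t$ add up to at most $2|X_J|+|Y_J|$. So the entries under consideration have total cost
\[
O\big(D^{1/3}\,|\{c\mid\rho_c\geq D\}|\big).
\]
The entries with $\rho_x<\rho_y$ are symmetric. Summing over the powers of two $D$ proves (\ref{Single}).
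\end{proof}

Next we show that matrices of small cost can be approximated by few matrices. The proof is a weighted form of Maurey's empirical method (see \citealt{Pisier1981}).

\begin{lemma}\label{Cover}
For every $\delta>0$, there is $\varepsilon>0$, independent of $p$, such that the matrices of cost at most $\varepsilon p^{17/6}$ are covered by at most $\exp(\delta p^2)$ Frobenius balls of radius $\delta p^2$.
\end{lemma}

\begin{proof}
Set $\ell_a=p^{1/3}\omega_a^2/\sigma_a$. For a strip, $\ell_a=(p/D)^{1/3}$. There are $O(p^2\cdot p/D)$ strips with a given $D$, and $p/D$ runs through a geometric sequence bounded away from zero. For a rectangle, $\ell_a=p^{1/3}t^{2/3}$, and there are at most $2\binom{2p}t=\exp(O(p^{1/3}t^{2/3}))$ rectangles with a given $t$. Hence for a large enough $K$, depending only on $\delta$, we have $\exp(-K\ell_a)\leq1/2$ for all $a$, and
\[
\sum_a\exp(-K\ell_a)\leq\delta p^2/4.
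\]

Let $E=\sum_an_aa$ with $n_a\geq0$ and $\sum_an_a\omega_a\leq\varepsilon p^{17/6}$. Put $\gamma_a=p^{7/6}\omega_a/\sigma_a$. Independently round each $n_a/\gamma_a$ to a neighboring integer $N_a\geq0$ with mean $n_a/\gamma_a$. The variance of $N_a$ is at most $n_a/\gamma_a$, so
\[
\EE\Big\|E-\sum_a\gamma_aN_aa\Big\|_2^2\leq\sum_a\gamma_an_a\sigma_a\leq\varepsilon p^4
\quad\text{and}\quad
\EE\sum_aN_a\ell_a=p^{-5/6}\sum_an_a\omega_a\leq\varepsilon p^2.
\]
By Markov's inequality, some outcome keeps both quantities within three times these bounds. Thus, $E$ is within $\sqrt{3\varepsilon}\,p^2$ of a matrix $\sum_a\gamma_aN_aa$ with $\sum_aN_a\ell_a\leq3\varepsilon p^2$. The number of such vectors $(N_a)$ is at most
\[
\exp(3K\varepsilon p^2)\prod_a\big(1-\exp(-K\ell_a)\big)^{-1}\leq\exp(3K\varepsilon p^2+\delta p^2/2).
\]
Now take $\varepsilon$ small enough.
\end{proof}

\subsection{Proof of the lower bound}

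\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $\delta\in(0,1)$ be a small constant, and take $\varepsilon$ from Lemma~\ref{Cover}. If $c$ is small enough and $k\leq cm^{3/2}$, then by Lemma~\ref{Cost}, every $E(\bS)$ with $\bS\in\mathcal F$ has cost at most $\varepsilon p^{17/6}$, since $\frac32+\frac43=\frac{17}6$.

Fix $e$, and regard $\nu_e$ as a $p\times p$ matrix indexed by $(a_e,b_e)$. Let $H$ be the Hadamard matrix with entries $(-1)^{\langle\alpha,a\rangle}$, so $H/\sqrt p$ is orthogonal. For the codeword of a ballot, put $\xi_\alpha=(-1)^{x_{e,\alpha}}$ and $\eta_\beta=(-1)^{y_{e,\beta}}$. By (\ref{Product}), the $(\alpha,\beta)$ entry of $4A_0$ is $3-\xi_\alpha+\eta_\beta+\xi_\alpha\eta_\beta$. The bit $s_e$ cancels in the product $\xi_\alpha\eta_\beta$. Summing over the ballots of $\bS$, we obtain
\begin{equation}\label{Fourier}
(H\nu_eH)_{\alpha\beta}=4\sum A_{\alpha\beta}-3|\bS|+\sum\xi_\alpha-\sum\eta_\beta-4E(\bS)_{\alpha\beta}.
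\end{equation}
By (\ref{Slack}), the first two terms on the right are constant on $\mathcal F$. By (\ref{Slack}) and Lemma~\ref{Bad}, each of the $2p$ integers $\sum\xi_\alpha$ and $\sum\eta_\beta$ varies by $O(kp)$ on $\mathcal F$, so together they have $\exp(O(p\log p))$ possibilities.

Suppose two profiles in $\mathcal F$ agree on these integers, and their error matrices lie in the same ball from Lemma~\ref{Cover}. By (\ref{Fourier}), their matrices $\nu_e,\nu_e'$ satisfy $p\|\nu_e-\nu_e'\|_2\leq8\delta p^2$. The entries of $\nu_e-\nu_e'$ are integers, so their absolute values sum to at most $64\delta^2p^2$. Since $\sum_{j\in\mathbb Z}\delta^{|j|}=\frac{1+\delta}{1-\delta}$, there are at most $\delta^{-64\delta^2p^2}(\frac{1+\delta}{1-\delta})^{p^2}$ such differences. The number of values of $\nu_e$ on $\mathcal F$ is therefore at most
\[
\exp(O(p\log p))\cdot\Big(\exp(\delta)\,\delta^{-64\delta^2}\,\frac{1+\delta}{1-\delta}\Big)^{p^2}\leq2^{p^2/6},
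\]
provided $\delta$ was chosen small enough and $p$ is large. Applying this for $e=1,2,3$ and using Lemma~\ref{Counter}, we find that $\tau$ takes at most $2^{p^2/2}$ values modulo $M$ on $\mathcal F$.

Now suppose a sequence in $\mathcal F$ leads from $\bQ+k\bR$ to $\bP+k\bR$, replacing at most $T=2^{p^2/3}$ ballots per step. Then $\tau$ changes by at most $T$ per step. By (\ref{Gap}), it takes at least $M/T$ of the $M$ consecutive integer values starting at $\tau(\bQ+k\bR)$. These are distinct modulo $M$. But $M/T>2^{p^2/2}$ for large $p$, a contradiction. Since $p=\Theta(m)$, we may decrease $c$ so that $2^{cm^2}\leq T$.
\end{proof}

\section{Characterizations for variable electorates}\label{VarSec}

\subsection{Neutral Reversal and Block Invariance}

We now restore the identities of voters and allow voters to be added.

\begin{corollary}\label{Blocks}
Fix the candidates, and let $\bZ$ be a multiset of $t$ ballots that has zero margins and contains a reversal pair. A rule $F$ satisfies Preferential Equality and is unaffected by adding new voters with the ballots $\bZ$ if and only if $F(\bP)$ depends only on $\margin_\bP$ and on $|V(\bP)|$ modulo $t$.
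\end{corollary}

\begin{proof}
The right-to-left direction is clear. Conversely, let $\bP,\bQ$ have equal margins and congruent sizes. Choose a large finite set of voters containing $V(\bP)\cup V(\bQ)$, with size in the same congruence class. Extend both profiles to this set by adding copies of $\bZ$, and apply Theorem~\ref{Main}.
\end{proof}

Margins determine the parity of the number of voters, so the case $\bZ=\bR$ is Theorem~\ref{Old}. When $\bZ$ consists of all $m!$ linear orders, the invariance condition is Block Invariance. \citet[Example~2.18, Theorem~2.21]{DHP} showed that it can replace Neutral Reversal for homogeneous rules, while in general it permits dependence on the number of voters modulo $m!$. By Corollary~\ref{Blocks}, it permits nothing else.

Theorem~\ref{Main} also tells us what remains of Theorem~\ref{Old} when the size of the electorate is capped.

\begin{corollary}\label{Bounded}
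Let $F$ be defined on the linear profiles with $m$ given candidates and at most $N$ voters. If $F$ satisfies Preferential Equality and Neutral Reversal, then it is margin-based on the profiles with at most $N-2\kappa(m)$ voters. For large $m$ and $k\leq cm^{3/2}$, this statement fails for some $N$ if $\kappa(m)$ is replaced by $k$.
\end{corollary}

\begin{proof}
Given room for two more voters, we can replace a voter $i$ with a new voter $j$: add $j$ with $i$'s ballot and a further voter with its reverse, and then delete $i$ and the further voter. So given two profiles with equal margins and at most $N-2\kappa(m)$ voters, we can pad the smaller with reversal pairs and make their voter sets equal. Add $\kappa(m)$ reversal pairs to both. Then Theorem~\ref{Main} applies to the extension of $F$ that is constant on all other profiles.

For the second claim, take $\bP,\bQ$ from Theorem~\ref{Lower}, and let $N=|\bP|+2k$. Set $F(\bS)=1$ if $\bS+j\bR\sim\bP+k\bR$ for some $j\geq0$, and $F(\bS)=0$ otherwise. By Lemma~\ref{OnePair}, both axioms hold on profiles with at most $N$ voters, but $F(\bP)\neq F(\bQ)$.
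\end{proof}

\subsection{Head-to-head rules, modulo continuity}

Consider rules with $\varnothing\neq F(\bP)\subseteq X(\bP)$ that are \textit{anonymous}, i.e., depend only on the multiset of ballots. The first condition below is a form of the continuity axiom of \citet{Smith1973} and \citet{Young1975}. For homogeneous rules, the second weakens the resolvability axiom of \citet{Tideman1987}, which asks that a single added ballot can make any tied winner the unique winner.

\begin{definition}
Such a rule $F$ is \textit{continuous} if for all $\bP,\bS$ on the same candidates, $F(n\bP+\bS)\subseteq F(\bP)$ for all large $n$. It is \textit{weakly resolvable} if for every $\bP$ and $x\in F(\bP)$, there is $\bS$ such that $F(n\bP+\bS)=\{x\}$ for infinitely many $n$.
\end{definition}

Both Borda and Plurality have these properties, so the properties do not presuppose a head-to-head rule.

\begin{theorem}\label{H2H}
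An anonymous, continuous, weakly resolvable rule on linear profiles is head-to-head if and only if it satisfies Preferential Equality.
\end{theorem}

\begin{proof}
Trades preserve size and margins, which gives one direction. For the other, let $\bP,\bQ$ have equal size and margins, and let $x\in F(\bP)$. Choose $\bS$ and $n$ so that $\bP'=n\bP+\bS$ and $\bQ'=n\bQ+\bS$ satisfy $F(\bP')=\{x\}$ and $F(\bQ')\subseteq F(\bQ)$. As $\kappa(m)$ is independent of the number of voters, continuity and Theorem~\ref{Main} give, for large $t$,
\[
\{x\}=F(t\bP'+\kappa(m)\bR)=F(t\bQ'+\kappa(m)\bR)\subseteq F(\bQ')\subseteq F(\bQ).
\]
Thus, $F(\bP)\subseteq F(\bQ)$, and equality follows by symmetry.
\end{proof}

Example~\ref{Frozen} shows that some assumptions beyond Preferential Equality are needed here.

\section{Characterization for all profiles, without homogeneity}\label{TieSec}

We turn to the domain of all profiles and to the domain $\mathsf{LOBI}$, in which a ballot may have a tie only in last place. \citet[Theorem~3.8]{DHP} characterized the homogeneous margin-based rules on these domains by the following two axioms, together with Preferential Equality in the case of $\mathsf{LOBI}$. \textit{Neutral Indifference} requires that adding an empty ballot, on which all candidates are tied, have no effect. \textit{Tiebreaking Compensation} requires that there be no effect when two voters with a common indifference class replace it by mutually reversed linear orders. Without Homogeneity, these axioms do not suffice \citep[Fact~3.10]{DHP}. But some margin-based rules are not homogeneous, so we replace Homogeneity by an axiom that all margin-based rules satisfy.

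\subsection{Tiebreaking Additivity}

A voter with an indifference class $Y$ containing $x$ \textit{lifts $x$ out of $Y$} by placing $x$ just above $Y\setminus\{x\}$. If $Y=\{x\}$, nothing changes. Both domains are closed under lifting.

\begin{definition}
A rule satisfies \textit{Tiebreaking Additivity} if the following holds whenever distinct voters $i,j,l$ have indifference classes $Y,Y',Y''$, respectively, with $Y=Y'\cup Y''$ and $Y'\cap Y''=\{x\}$. The outcome after $i$ lifts $x$ out of $Y$ equals the outcome after, instead, $j$ and $l$ lift $x$ out of $Y'$ and $Y''$.
\end{definition}

In other words, breaking ties in favor of $x$ against given rivals has the same effect whether one voter does it or two voters divide the rivals between them.

\subsection{Proof of characterization}

\begin{theorem}\label{Ties}
A voting rule whose domain is $\mathsf{LOBI}$ or the set of all profiles is margin-based if and only if it satisfies Tiebreaking Compensation, Tiebreaking Additivity, and Neutral Indifference.
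\end{theorem}

\begin{proof}
Each axiom compares profiles with equal margins, so the axioms are necessary. Assume they hold, and fix the candidates. We can add a reversal pair without effect, by adding two empty ballots and breaking their ties oppositely. Given any ballot $W$, let $L_1,L_2$ be linear orders that break each tie of $W$ oppositely. By Tiebreaking Compensation, the four ballots $W,W,L_1^{-1},L_2^{-1}$ can be turned into two reversal pairs. So they too can be added or deleted without effect. We can therefore replace a voter holding $W$ with a new voter: add such a quadruple, and delete it again with the old voter in place of the new one. Hence $F$ is anonymous.

Identify two multisets of ballots if they are linked by a chain of the changes described in the axioms. These changes remain available when further ballots are present, so the equivalence classes form a commutative semigroup $G$ under union. The empty ballot is an identity, and the quadruples above provide inverses. Thus, $G$ is an abelian group, and $F$ depends only on the class $\overline\bP\in G$.

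Apply Tiebreaking Additivity with $Y''=\{x\}$ and a linear third ballot. It shows that lifting $x$ out of $Y$ changes the class of a ballot by an element $d(x,Y)\in G$ that does not depend on the rest of the ballot. Put $e(x,y)=d(x,\{x,y\})$. By Tiebreaking Additivity and induction,
\[
d(x,Y)=\sum_{y\in Y\setminus\{x\}}e(x,y).
\]
So $\overline W-\sum_{(x,y)\in W}e(x,y)$ is unchanged by lifting, and it vanishes for the empty ballot. Lifting leads from the empty ballot to every linear order, and from every ballot to some linear order. Hence this difference vanishes for every $W$. Finally, Tiebreaking Compensation gives $e(x,y)+e(y,x)=0$. For any fixed order $<$ of the candidates, we conclude that
\[
\overline\bP=\sum_{x<y}\margin_\bP(x,y)\,e(x,y),
\]
so $F$ is margin-based.
\end{proof}

\section{Conclusion}\label{Conclusion}

The two axioms in Theorem~\ref{Old} play quite unequal roles. Once a profile contains on the order of $m^{3/2}$ reversal pairs, Preferential Equality does all the work within a fixed electorate, however large. Neutral Reversal is needed only to compare different electorates and to handle profiles with too few such pairs, and by Theorem~\ref{Lower} this second role cannot be eliminated.

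Several questions remain. We have not tried to optimize the constants in Theorem~\ref{Main}, and exact values of $\kappa(m)$ for the small $m$ of political elections would be of interest. Our lower bound uses $2^{\Theta(m^2)}$ voters, so one may ask how many reversal pairs are needed when the number of voters is polynomial in $m$; Lemma~\ref{Exchange} gives a first bound. Finally, Theorem~\ref{H2H} characterizes head-to-head rules only on linear profiles and under background assumptions. We do not have a characterization by normatively natural axioms without those restrictions.

\end{document}
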